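\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Crossed products by non-amenable groups]{Crossed products by non-amenable groups as compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawkins, Skalski, White, and Zacharias asked when their spectral triples on crossed products by equicontinuous actions are spectral metric spaces. For word length functions and arbitrary coefficients, this was proved by Klisse for virtually Abelian groups and by Austad, Kaad, and Kyed for groups of polynomial growth. We give a necessary and sufficient condition on the group and its length function for the answer to be positive for all coefficients. We then construct non-amenable groups that satisfy the condition for every finite generating set and for every orbit metric of a geometric action. A countable group embeds into such a group if and only if it is exact.
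\end{abstract}


\maketitle

\section*{Introduction}

Connes observed in \cite{Connes89} that a spectral triple $(\mathcal{A},\mathcal{H},D)$ on a unital C$^{\ast}$-algebra $A$ measures distances between states, by means of the formula
\[
(\psi,\psi')\mapsto\sup\{|\psi(a)-\psi'(a)|\mid a\in\mathcal{A},\ \Vert[D,a]\Vert\leq1\}.
\]
If this is a metric for the weak-$\ast$ topology, one obtains a compact quantum metric space in the sense of Rieffel \cite{Rieffel98}, and the triple is called a \emph{spectral metric space}.

Suppose that a discrete group $G$ with a proper length function $\ell$ acts on $A$ in a metrically equicontinuous way. Hawkins, Skalski, White, and Zacharias \cite{HSWZ13} combined $D$ and $\ell$ into a spectral triple on the reduced crossed product, and they asked when the metric property survives. We consider the form of their problem in which nothing further is assumed about the coefficients.

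\begin{question*}
For which pairs $(G,\ell)$ does the construction of \cite{HSWZ13} turn every spectral metric space with a metrically equicontinuous $G$-action into a spectral metric space?
\end{question*}

The integers with their standard length were treated in \cite{HSWZ13}. Klisse \cite{Klisse23} gave a positive answer if $G$ has a finite index subgroup that is \emph{separated} with respect to $\ell$ and has finite commutator subgroup. This covers virtually Abelian groups with any word length function and with certain orbit metrics. Austad, Kaad, and Kyed \cite{AKK25} showed that for amenable $G$ it suffices to check the coefficient algebra $\C$. Together with the theorem of Christ and Rieffel \cite{CR17}, this settles word length functions on groups of polynomial growth.

Both arguments rest on amenability, and recent results on non-amenable groups point in the negative direction. Word length functions on hyperbolic groups give spectral metric spaces on the group C$^{\ast}$-algebra \cite{OR05}. However, Austad and Kyed \cite{AK26} proved that for the free group $F_{2}$ the matrix version of this statement, introduced by Kaad \cite{Kaad24}, is false. For the lamplighter group $\Z_{2}\wr F_{2}$ even the scalar statement fails, for every finite generating set \cite{Klisse26}. \\

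In this article we replace separatedness by a condition that is both necessary and sufficient, and we show that it reaches far beyond amenable groups. For $z\in G$, let $d_{z}$ be the operator of multiplication by $s\mapsto\ell(z^{-1}s)$ on $\ell^{2}(G)$. We call $G$ \emph{localizing with respect to $\ell$} if for every $\varepsilon>0$ there is $C>0$ such that
\[
\Vert T\Vert\leq\varepsilon\sup_{z\in G}\Vert[d_{z},T]\Vert+C\max_{s,t\in G}|T(s,t)|
\]
for all finitely supported scalar matrices $T$ over $G$.

\begin{theorem*}[see Theorem \ref{Criterion}]
Let $\ell$ be a proper length function on a countable group $G$. The triple of \cite{HSWZ13} is a spectral metric space for every odd (resp.\ even) spectral metric space and every metrically equicontinuous action of $G$ if and only if $G$ is localizing with respect to $\ell$.
\end{theorem*}

Our main result is the following. It has the same conclusion as Klisse's theorem on virtually Abelian groups, with the same freedom in the coefficients, the action, and the generating set.

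\begin{theorem*}[see Theorem \ref{Main}]
Let $H$ be a finitely generated exact group. There is a finitely generated group $W=N\rtimes(H\ast F_{2})$, with $N$ locally finite, that has the following property. Let $\ell$ be any word length function on $W$, or more generally any roughly geodesic proper length function. Then for every odd or even spectral metric space $(\mathcal{A},\mathcal{H}_{A},D_{A})$ and every metrically equicontinuous action $\alpha$ of $W$, the triple of \cite{HSWZ13} on $A\rtimes_{\alpha,r}W$ is a spectral metric space.
\end{theorem*}

We are not aware of an earlier example in the literature of a non-amenable group with a word length function for which this holds. The range of subgroups that we obtain is the largest possible.

\begin{corollary*}[see Corollary \ref{Embedding}]
A countable group embeds into a finitely generated group that is localizing with respect to all its word length functions if and only if it is exact.
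\end{corollary*}

The group $W$ is a central extension of the lamplighter group $\Z_{2}\wr(H\ast F_{2})$. For trivial $H$ it is thus a central extension of the counterexample in \cite{Klisse26}. The commutator relations of $W$ are chosen so that a short path to a suitable distant element $z$ has to pass through one of finitely many prescribed lamp configurations. As a result, $d_{z}$ locally imitates the distance to an arbitrary finite set of configurations (Proposition \ref{Prescribe}). These functions take over the role played by group homomorphisms in \cite{Klisse23}.

Extracting information from horofunctions goes back to Rieffel \cite{Rieffel02}. Central extensions of wreath products with prescribed commutators go back to Hall \cite{Hall54}, and relations at widely separated scales are used, for instance, in \cite{BZ21}. On the analytic side we borrow ideas from operator norm localization \cite{CTWY08}, ghost operators \cite{RW14}, and quasi-locality \cite{ST19}, \cite{SZ20}. We do not classify the finitely generated groups with localizing word length functions. We also leave open whether $W$ can be replaced by a finitely presented group when $H$ is finitely presented, or by an amenable group when $H$ is amenable. \\

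\noindent\emph{Structure.} Section \ref{Prelim} fixes the terminology. Section \ref{Triples} contains the characterization by localizing length functions and its relation to amenability and exactness. In Section \ref{Groups} we construct the groups $W$, study their distance functions, and prove the main theorem. Section \ref{Examples} lists examples and non-examples.

\section{Preliminaries}\label{Prelim}

\subsection{General notation}

Groups are countable and discrete, with neutral element $e$. We write $\Z_{2}$ for the field with two elements and $\#E$ for the cardinality of a set $E$. Scalar products are linear in the first variable. A function on a set is identified with the corresponding multiplication operator, so that the indicator function $1_{E}$ is a projection. The compression $1_{E}T1_{E}$ is denoted by $T_{E}$.

\subsection{Spectral metric spaces and crossed products}

Spectral triples are understood to be unital and faithfully represented, on separable C$^{\ast}$-algebras. By \cite[Theorem 1.8]{Rieffel98}, a spectral triple $(\mathcal{A},\mathcal{H}_{A},D_{A})$ on $A$ is a spectral metric space if and only if $\{a\in\mathcal{A}\mid\Vert[D_{A},a]\Vert\leq1\}$ has totally bounded image in $A/\C1$. In that case every subset of $\mathcal{A}$ on which $\Vert[D_{A},a]\Vert$ and the value of one state are bounded is totally bounded in $A$.

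An action $\alpha$ of $G$ on $A$ is \emph{metrically equicontinuous} if it preserves $\mathcal{A}$ and $\sup_{g}\Vert[D_{A},\alpha_{g}(a)]\Vert<\infty$ for all $a\in\mathcal{A}$. The reduced crossed product acts on $\mathcal{H}:=\mathcal{H}_{A}\otimes\ell^{2}(G)$ by
\[
a\lambda_{g}(\xi\otimes\delta_{h})=\alpha_{(gh)^{-1}}(a)\xi\otimes\delta_{gh},
\]
and $C_{c}(G,\mathcal{A})$ is the algebra of finite sums $\sum_{g}a_{g}\lambda_{g}$ with $a_{g}\in\mathcal{A}$. Let $M_{\ell}$ be multiplication by a proper length function $\ell$. If the given triple is odd, the Dirac operator of \cite{HSWZ13} is
\[
D:=\begin{pmatrix}0&D_{A}\otimes1-i\otimes M_{\ell}\\ D_{A}\otimes1+i\otimes M_{\ell}&0\end{pmatrix}
\]
on $\mathcal{H}\oplus\mathcal{H}$. If it is even with grading operator $\gamma_{A}$, then $D:=D_{A}\otimes1+\gamma_{A}\otimes M_{\ell}$ on $\mathcal{H}$. In both cases we call the resulting triple on $C_{c}(G,\mathcal{A})$ the \emph{crossed product triple}. The block matrix form of $D$ gives
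\begin{equation}\label{Comparison}
\tfrac{1}{2}\Vert[D,x]\Vert\leq\max\{\Vert[D_{A}\otimes1,x]\Vert,\Vert[1\otimes M_{\ell},x]\Vert\}\leq\Vert[D,x]\Vert.
\end{equation}

\subsection{Length functions and exactness}

A \emph{length function} is a map $\ell:G\to\mathbb{R}_{+}$ for which $d(g,h):=\ell(g^{-1}h)$ is a metric. It is \emph{proper} if balls are finite. We call $\ell$ \emph{roughly geodesic} if there is $c\geq0$ such that any two elements are joined by a sequence $s_{0},\dots,s_{l}$ with
\[
\big|d(s_{i},s_{j})-|i-j|\big|\leq c\qquad\text{for all }i,j.
\]
Such a sequence is a \emph{rough geodesic}. Word length functions are roughly geodesic. So is $g\mapsto d(x_{0},g.x_{0})$ for a proper cocompact isometric action on a proper geodesic space and a point $x_{0}$ with trivial stabilizer: approximate the integer points of a geodesic by points of the orbit.

A group is exact if and only if it has \emph{property A} for some, or any, proper length function (see \cite{Ozawa00} and \cite[Chapter 5]{BO08}). This means that for all $R,\varepsilon>0$ there are $\rho>0$ and probability measures $\mu_{g}$, supported in the $\rho$-ball around $g$, with $\Vert\mu_{g}-\mu_{h}\Vert_{1}\leq\varepsilon$ whenever $d(g,h)\leq R$. Amenable groups are exact. Exactness passes to subgroups, free products, and HNN extensions (see \cite{BO08}, \cite{Guentner02}).

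\section{Spectral triples on crossed products}\label{Triples}

\subsection{Localizing length functions}

Let $\ell$ be a proper length function on $G$, and put $d_{z}(s):=d(z,s)$. For a complex matrix $T=(T(s,t))_{s,t\in G}$ with finitely many non-zero entries, set
\[
L(T):=\sup_{z\in G}\Vert[d_{z},T]\Vert,\qquad\Vert T\Vert_{\max}:=\max_{s,t}|T(s,t)|.
\]
These quantities are invariant under left translation, and they do not increase under compressions $T\mapsto T_{E}$. Applying $[d_{t},T]$ to $\delta_{t}$ shows that
\begin{equation}\label{Column}
\sum_{s}d(s,t)^{2}|T(s,t)|^{2}\leq L(T)^{2}\qquad(t\in G).
\end{equation}

\begin{definition}\label{Localizing}
The group $G$ is \emph{localizing with respect to $\ell$} if for every $\varepsilon>0$ there is $C>0$ with $\Vert T\Vert\leq\varepsilon L(T)+C\Vert T\Vert_{\max}$ for all finitely supported matrices $T$. We then also call the pair $(G,\ell)$ localizing.
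\end{definition}

By scaling, $(G,\ell)$ fails to be localizing exactly if there are finitely supported matrices $T_{n}$ with
\begin{equation}\label{Ghost}
\Vert T_{n}\Vert=1,\qquad\sup_{n}L(T_{n})<\infty,\qquad\Vert T_{n}\Vert_{\max}\to0.
\end{equation}

\subsection{Crossed products as spectral metric spaces}

The matrices $\widehat{T}$ in the next proof appear, for rank one projections $T$, in \cite{AK26}.

\begin{theorem}\label{Criterion}
For a proper length function $\ell$ on $G$, the following are equivalent.
\begin{enumerate}
\item $(G,\ell)$ is localizing.
\item For every odd or even spectral metric space and every metrically equicontinuous action of $G$, the crossed product triple is a spectral metric space.
\item The same holds for all trivial actions on odd spectral metric spaces.
\item The same holds for all trivial actions on even spectral metric spaces.
\end{enumerate}
\end{theorem}

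\begin{proof}
``(1) $\Rightarrow$ (2)'' Let $x=\sum_{g}a_{g}\lambda_{g}\in C_{c}(G,\mathcal{A})$. Index the summand $\mathcal{H}_{A}\otimes\delta_{s^{-1}}$ of $\mathcal{H}$ by $s$. Then $x$ has the entries $x(s,t)=\alpha_{s}(a_{s^{-1}t})$, and $M_{\ell}$ becomes $d_{e}$. For $z\in G$ and finite $E\subseteq G$, the matrix
\[
\big((d_{z}(s)-d_{z}(t))\,x(s,t)\big)_{s,t\in E}
\]
is obtained by applying $\alpha_{z}$ entrywise to the corner of $[1\otimes M_{\ell},x]$ indexed by $z^{-1}E$. Its norm is therefore at most $\Vert[1\otimes M_{\ell},x]\Vert$.

Given unit vectors $\xi_{s},\eta_{s}\in\mathcal{H}_{A}$ for $s\in E$, put $T(s,t):=\langle x(s,t)\xi_{t},\eta_{s}\rangle$. It follows that $L(T)\leq\Vert[1\otimes M_{\ell},x]\Vert$ and $\Vert T\Vert_{\max}\leq\max_{g}\Vert a_{g}\Vert$. The supremum of $\Vert T\Vert$ over all choices is $\Vert x\Vert$. Hence for every $\varepsilon>0$ there is $C>0$, independent of $x$, with
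\begin{equation}\label{Interpolation}
\Vert x\Vert\leq\varepsilon\Vert[1\otimes M_{\ell},x]\Vert+C\max_{g}\Vert a_{g}\Vert.
\end{equation}

Fix a state $\psi$ on $A$, and let $\mathcal{Q}$ be the set of all $x$ with $\Vert[D,x]\Vert\leq1$ and $\psi(a_{e})=0$. For $x\in\mathcal{Q}$, the $(e,g)$-entries of the commutators in \eqref{Comparison} give $\Vert[D_{A},a_{g}]\Vert\leq1$ and $\ell(g)\Vert a_{g}\Vert\leq1$. So each coefficient $a_{g}$ ranges over a totally bounded set. As $\ell$ is proper, $\mathcal{Q}$ is totally bounded for the norm $\max_{g}\Vert a_{g}\Vert$. By \eqref{Interpolation}, applied to differences, $\mathcal{Q}$ is totally bounded for the operator norm. This proves (2).

Clearly (2) implies (4). Also (4) implies (3): replacing an odd triple by the even triple with Dirac operator $\left(\begin{smallmatrix}0&D_{A}\\D_{A}&0\end{smallmatrix}\right)$ changes neither of the two norms in the middle of \eqref{Comparison}.

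``(3) $\Rightarrow$ (1)'' Suppose that $(T_{n})$ satisfies \eqref{Ghost}. Let $T_{n}$ be supported on $E_{n}\times E_{n}$ with $E_{n}$ finite, and put $S_{n}:=T_{n}^{\ast}T_{n}$. By \eqref{Column} and properness, $\sup_{t}\Vert T_{n}\delta_{t}\Vert\to0$. Together with the Leibniz rule this shows that $(S_{n})$ satisfies \eqref{Ghost} as well.

For a matrix $T$ over $E_{n}$, define
\[
\widehat{T}:=\sum_{s,t}T(s,t)\,e_{s,t}\otimes\lambda_{s^{-1}t}\in\mathcal{B}(\ell^{2}(E_{n}))\otimes\C[G].
\]
The space $\ell^{2}(E_{n})\otimes\ell^{2}(G)$ is the direct sum over $z\in G$ of the spans of $\{\delta_{s}\otimes\delta_{s^{-1}z}\mid s\in E_{n}\}$. On the summand of $z$, the operators $\widehat{T}$ and $1\otimes M_{\ell}$ act as $T$ and $d_{z}$. Thus $T\mapsto\widehat{T}$ is an isometric $\ast$-homomorphism and $\Vert[1\otimes M_{\ell},\widehat{T}]\Vert=L(T)$.

For a unit vector $\xi\in\ell^{2}(E_{n})$, let $V_{\xi}$ be the isometry $\eta\mapsto\xi\otimes\eta$, and set $\varepsilon_{n}:=\sup_{\xi}\Vert\widehat{S}_{n}V_{\xi}\Vert>0$. For any choice of unit vectors $\xi_{n}$, the elements $y_{n}:=V_{\xi_{n}}^{\ast}\widehat{S}_{n}V_{\xi_{n}}\in\C[G]$ satisfy $\Vert[M_{\ell},y_{n}]\Vert\leq L(S_{n})$. By the Cauchy--Schwarz inequality, their Fourier coefficients are bounded by $\Vert S_{n}\Vert_{\max}$. Statement (3) for the coefficient algebra $\C$ shows that $\{y_{n}\}$ is totally bounded, so $\Vert y_{n}\Vert\to0$. Since $0\leq\widehat{S}_{n}\leq1$, we have $\Vert\widehat{S}_{n}V_{\xi_{n}}\Vert^{2}\leq\Vert y_{n}\Vert$. We conclude that
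\begin{equation}\label{Slices}
\varepsilon_{n}\to0.
\end{equation}

Let $\mathcal{A}$ be the unitization of the algebraic direct sum of the algebras $\mathcal{B}(\ell^{2}(E_{n}))$, and let $A$ be its C$^{\ast}$-completion. Choose a finite $\frac12$-net $\mathcal{N}_{n}$ in the unit sphere of $\ell^{2}(E_{n})$, and put
\[
\mathcal{H}_{A}:=\bigoplus_{n\geq1}\bigoplus_{\xi\in\mathcal{N}_{n}}(\ell^{2}(E_{n})\oplus\C).
\]
On the summand $(n,\xi)$, let $a=(a_{i})_{i}+\mu1$ act as $(a_{n}+\mu)\oplus\mu$, and let $D_{A}$ act as
\[
\frac{1}{\varepsilon_{n}}\begin{pmatrix}1&\xi\\ \xi^{\ast}&1\end{pmatrix}+n.
\]
This matrix is at least $n$, so $D_{A}$ has compact resolvent. On the same summand, $[D_{A},a]$ has the two non-zero entries $-\varepsilon_{n}^{-1}a_{n}\xi$ and $\varepsilon_{n}^{-1}\xi^{\ast}a_{n}$. Hence $\Vert a_{n}\Vert\leq2\varepsilon_{n}\Vert[D_{A},a]\Vert$, and by \eqref{Slices} we have constructed an odd spectral metric space.

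For the trivial action, $\widehat{S}_{n}$ is a self-adjoint element of $C_{c}(G,\mathcal{A})$. It satisfies $\Vert[D_{A}\otimes1,\widehat{S}_{n}]\Vert\leq1$ by the definition of $\varepsilon_{n}$, so $\sup_{n}\Vert[D,\widehat{S}_{n}]\Vert<\infty$ by \eqref{Comparison}. But for $n\neq n'$ and $\mu\in\C$,
\[
\Vert\widehat{S}_{n}-\widehat{S}_{n'}-\mu1\Vert\geq\max\{|\mu|,1-|\mu|\}\geq\tfrac12.
\]
This contradicts (3).
\end{proof}

The proof recovers the result of \cite{AKK25} for scalar-valued length functions. In particular, it reduces the theorem of \cite{Klisse23} to the case $A=\C$.

\begin{corollary}[{\cite{AKK25}}]\label{Amenable}
If $G$ is amenable and $(\C[G],\ell^{2}(G),M_{\ell})$ is a spectral metric space, then $(G,\ell)$ is localizing.
\end{corollary}

\begin{proof}
The convergence $\Vert y_{n}\Vert\to0$ above only used the coefficient algebra $\C$. The trivial character of $C_{r}^{\ast}(G)$ maps $y_{n}$ to $\langle S_{n}\xi_{n},\xi_{n}\rangle$, which equals $1$ for suitable $\xi_{n}$. So no sequence as in \eqref{Ghost} exists.
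\end{proof}

The following consequence of \cite{RW14} will show that our embedding theorem is sharp.

\begin{proposition}\label{Exact}
If $(G,\ell)$ is localizing, then $G$ is exact.
\end{proposition}

\begin{proof}
A \emph{ghost} is an element of the uniform Roe algebra of $(G,d)$ whose entries tend to zero at infinity. The ghosts form a closed ideal. If $G$ is not exact, there is a non-compact ghost $S$ by \cite[Theorem 1.3]{RW14}. We may take $S$ self-adjoint and of essential norm $1$.

Choose a self-adjoint $S_{0}$ of finite propagation with $\Vert S-S_{0}\Vert\leq\frac14$. Choose $f\in C_{c}^{\infty}(\mathbb{R})$ with $f(t)=0$ for $|t|\leq\frac14$ and $f(t)=1$ for $\frac34\leq|t|\leq\Vert S_{0}\Vert$. Then $f(S_{0})$ is a ghost of essential norm at least $1$. The norms $\Vert[u,S_{0}]\Vert$ are uniformly bounded as $u$ ranges over the bounded real $1$-Lipschitz functions on $G$. By Fourier inversion and the estimate $\Vert[u,e^{itS_{0}}]\Vert\leq|t|\Vert[u,S_{0}]\Vert$, so are the norms $\Vert[u,f(S_{0})]\Vert$.

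There are finite sets $E_{n}$, eventually disjoint from any given finite set, with $\Vert f(S_{0})_{E_{n}}\Vert\geq\frac12$. On $E_{n}$, each $d_{z}$ agrees with a bounded $1$-Lipschitz function. After normalization, these compressions therefore satisfy \eqref{Ghost}.
\end{proof}

\section{Groups localizing with respect to all word length functions}\label{Groups}

\subsection{A central extension of a lamplighter group}\label{Construction}

Let $H$ be a finitely generated group, and put $Q:=H\ast\langle a\rangle\ast\langle b\rangle$ with $a,b$ of infinite order. The \emph{height} $\hgt:Q\to\Z$ is the homomorphism that maps $a$ to $1$ and kills $H$ and $b$. Let $Q^{+}$ be the set of elements whose normal form begins with a positive power of $a$, and let $Q^{-}:=Q\setminus Q^{+}$.

Let $\mathcal{C}:=\bigoplus_{Q}\Z_{2}$, with basis $(\delta_{p})_{p\in Q}$, and let $\Lambda:=\mathcal{C}\rtimes Q$. We think of $(m,q)\in\Lambda$ as a configuration $m$ of lamps together with a \emph{position} $q$, and we identify $m$ with $(m,e)$. The lamp $p$ is \emph{lit} if $m(p)=1$. We write $m^{\pm}$ for the restriction of $m$ to $Q^{\pm}$, extended by zero.

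A \emph{menu} consists of a finite set $B\subseteq Q^{-}$, configurations $u_{1},\dots,u_{J}\in\Z_{2}^{B}\subseteq\mathcal{C}$ with $J\geq1$, and integers $h_{1},\dots,h_{J}\geq1$. It determines the points
\[
p_{j}:=a^{j}b^{h_{j}}\in Q^{+}\qquad(1\leq j\leq J).
\]
There are countably many menus. Fix a sequence, indexed by $n\geq1$, in which each of them occurs infinitely often. Using the data of the $n$-th menu, put $Z_{n}:=\Z_{2}^{B}\oplus\Z_{2}$ and $\omega_{n}:=(0,1)\in Z_{n}$. Let $Z:=\bigoplus_{n}Z_{n}$, with the evident finite subgroups $Z_{<n}$ and $Z_{\leq n}$. Enumerate $Z_{<n}=\{\zeta_{1},\dots,\zeta_{I}\}$ and define $r_{n}:Q\to Z_{\leq n}$ by
\[
r_{n}(p):=\begin{cases}
(\delta_{p},0)\in Z_{n}&\text{if }p\in B,\\
(u_{j},1)\in Z_{n}&\text{if }p=p_{j},\ 1\leq j\leq J,\\
\zeta_{i}&\text{if }p=a^{J+i},\ 1\leq i\leq I,\\
0&\text{otherwise.}
\end{cases}
\]
Inductively choose integers $k_{n}$ with
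\begin{equation}\label{Scales}
k_{n}>4k_{n-1},\qquad k_{n}\geq2^{n}\#Z_{\leq n},\qquad k_{n}\geq2\max\{|\hgt(p)|\mid p\in B\cup\{a^{J+I}\}\},
\end{equation}
where $k_{0}:=0$, and define
\[
\gamma(g):=\sum_{n}r_{n}(a^{k_{n}}g^{-1})\qquad(g\in Q).
\]
The $n$-th term vanishes unless $\frac12k_{n}\leq\hgt(g)\leq\frac32k_{n}$, and these ranges are disjoint. In particular, $\gamma(g)=0$ if $\hgt(g)\leq0$, and
\begin{align}
\gamma(g)&\in Z_{<n}&&\text{if }\hgt(g)<\tfrac12k_{n},\label{Short}\\
\gamma(g)&\in r_{n}(a^{k_{n}}g^{-1})+Z_{<n}&&\text{if }\hgt(g)\leq2k_{n}.\label{Medium}
\end{align}
The bilinear map $\beta:\mathcal{C}\times\mathcal{C}\to Z$ with $\beta(\delta_{p},\delta_{q}):=\gamma(p^{-1}q)$ is $Q$-invariant. Hence $W:=\mathcal{C}\times Z\times Q$ is a group with the product
\begin{equation}\label{Product}
(m,\zeta,q)(m',\zeta',q'):=(m+q.m',\ \zeta+\zeta'+\beta(m,q.m'),\ qq').
\end{equation}
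The subgroup $Z$ is central, and $W/Z=\Lambda$. We denote the quotient map by $s\mapsto\bar{s}$ and the position of $s$ by $\pos(s)$. We have $W=N\rtimes Q$, where $N:=\mathcal{C}\times Z$ is locally finite.

The commutator of elements of $N$ above $m$ and $m'$ is $\beta(m,m')+\beta(m',m)$. For $m=\delta_{p}$ with $p\in B\cup\{p_{1},\dots,p_{J}\}$ and $m'=\delta_{a^{k_{n}}}$, this equals $r_{n}(p)$. These elements span $Z_{n}$. Thus $W$ is generated by $Q$ and $\sigma:=(\delta_{e},0,e)$, and so it is finitely generated.

\begin{theorem}\label{Main}
If $H$ is exact, then $W$ is localizing with respect to every roughly geodesic proper length function. Consequently, all crossed product triples formed from such a length function, an odd or even spectral metric space, and a metrically equicontinuous action of $W$ are spectral metric spaces.
\end{theorem}

We record a consequence before turning to the proof.

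\begin{corollary}\label{Embedding}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is exact.
\item $G$ embeds into a finitely generated group that is localizing with respect to every word length function.
\item $G$ embeds into a group that is localizing with respect to some proper length function.
\end{enumerate}
If $G$ is finitely generated and exact, it is a retract of a group as in (2).
\end{corollary}

\begin{proof}
By the theorem of Higman, Neumann, and Neumann \cite{HNN49}, some HNN extension $H$ of $G\ast F_{2}$ is finitely generated. If $G$ is exact, then so is $H$, and Theorem \ref{Main} gives (2). If $G$ is finitely generated, take $H=G$, which is a retract of $W$. It is clear that (2) implies (3), and (3) implies (1) by Proposition \ref{Exact}.
\end{proof}

\subsection{Rough geodesics in the lamplighter group}\label{Geometry}

For the rest of this section, fix a roughly geodesic proper length function $\ell$ on $W$. The symbol $O(1)$ stands for a quantity bounded by a constant that depends only on $W$ and $\ell$.

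Equip $\Lambda$ and $Q$ with the quotient length functions, given by the minimum of $\ell$ over a fiber. We write $|\cdot|$ and $d$ for lengths and distances in all three groups. For $q\in Q$, the symbol $|q|$ always refers to the quotient $Q$. The quotient length functions are proper. They are also roughly geodesic: by the triangle inequality, a rough geodesic with constant $c$ from $e$ to a shortest lift projects to a rough geodesic with constant $3c$. Let $c$ now be a constant that works in all three groups. We will use three elementary facts.

\smallskip\noindent\emph{Switching lamps.} The steps $s_{i-1}^{-1}s_{i}$ of rough geodesics lie in a fixed finite set. So each step moves the position by $O(1)$ and only switches lamps within distance $O(1)$ of the position. In particular, if the endpoints of a rough geodesic differ at the lamp $p$, one of its positions is within $O(1)$ of $p$.

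Conversely, suppose that a concatenation of $O(1)$ rough geodesics in $\Lambda$ has a position within $O(1)$ of $p$. We may switch the lamp $p$ at that moment and translate the remaining part by $\delta_{p}$. This switches the lamp $p$ of the endpoint, retains all positions, and adds $O(1)$ to the total length.

\smallskip\noindent\emph{Separation.} Consider the Cayley graph of $Q$ with respect to $a$, $b$ and a finite generating set of $H$. Suppose that $p$ \emph{separates} $q$ from $q'$, meaning that every edge path between them contains $p$. Then every sequence from $q$ to $q'$ with steps of size $O(1)$ comes within $O(1)$ of $p$. Hence
\begin{equation}\label{Separation}
d(q,q')=d(q,p)+d(p,q')+O(1).
\end{equation}

\smallskip\noindent\emph{Detours.} For $q_{1},q_{2}\in\langle a,b\rangle$, let $[q_{1},q_{2}]$ be the reduced edge path between them. Removing any one of its edges disconnects the Cayley graph. So for every $q\in Q$, the vertex $q^{\ast}$ of $[q_{1},q_{2}]$ nearest to $q$ in this graph separates any two of $q,q_{1},q_{2}$. By \eqref{Separation},
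\begin{equation}\label{Detour}
d(q_{1},q)+d(q,q_{2})=d(q_{1},q_{2})+2d(q,q^{\ast})+O(1).
\end{equation}

Define $\pi^{\pm}:\Lambda\to\Lambda$ by $\pi^{\pm}(m,q):=(m^{\pm},q)$ if $q\in Q^{\pm}$, and $\pi^{\pm}(m,q):=(m^{\pm},e)$ otherwise. The next lemma allows us to treat all generating sets at once.

\begin{lemma}\label{Cut}
For all $s,t\in\Lambda$,
\[
d(\pi^{-}s,\pi^{-}t)+d(\pi^{+}s,\pi^{+}t)\leq d(s,t)+O(1).
\]
\end{lemma}

\begin{proof}
Let $s_{0},\dots,s_{l}$ be a rough geodesic from $s$ to $t$. We first show that it visits each position only $O(1)$ times. Fix an integer $w>c$. Suppose that $i+w\leq j\leq l-w$, that $s_{i}$ and $s_{j}$ have the same position, and that
\[
g:=s_{i}^{-1}s_{i+w}=s_{j}^{-1}s_{j+w}.
\]
Put $v:=s_{i+w}^{-1}s_{j}$. Then $gv=s_{i}^{-1}s_{j}$ lies in $\mathcal{C}$, so it is its own inverse. Therefore $s_{i}^{-1}s_{j+w}=gvg=(gv)^{-1}g=v^{-1}$. This gives
\[
j+w-i-c\leq|v|\leq j-i-w+c,
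\]
contradicting $w>c$. As $g$ ranges over a fixed finite set, the claim follows.

The only edge between $Q^{-}$ and $Q^{+}$ is $\{e,a\}$. Hence there is $\rho=O(1)$ such that, for a step starting at a position $q$ with $|q|>\rho$, the new position and all switched lamps lie on the same side $Q^{\pm}$ as $q$. By the claim there are only $O(1)$ other steps. Each of these moves the images under $\pi^{-}$ and $\pi^{+}$ by $O(1)$.

The remaining steps form $O(1)$ runs, each staying on one side. Along a run in $Q^{-}$, the map $\pi^{+}$ is constant and $\pi^{-}$ is left translation by a fixed element of $\mathcal{C}$. The same holds with the signs exchanged. A run of $l'$ steps thus contributes at most $l'+c$ to the left-hand side. Summing up gives the bound $l+O(1)$.
\end{proof}

\subsection{Prescribing distance functions}

The following proposition is the core of the argument. What matters is that the error does not depend on $E$ or $X$.

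\begin{proposition}\label{Prescribe}
Let $E\subseteq W$ be a finite set whose elements have their positions and all their lit lamps in $Q^{-}$. Let $X\subseteq\mathcal{C}$ be a non-empty finite set of configurations supported in $Q^{-}$. Then there are $z\in W$ and $\kappa\in\mathbb{R}$ such that
\[
d(z,s)=\kappa+d(\bar{s},X)+O(1)\qquad\text{for all }s\in E.
\]
\end{proposition}

The element $z$ will have a single, very distant lit lamp. When a path switches this lamp, its current configuration is recorded in the center. To produce the correct record, a short path must at that moment show one of the configurations $u_{j}\in X$, together with the matching lamp $p_{j}$. The detours to $p_{j}$ are tuned to compensate for the cost of erasing $u_{j}$ afterwards.

\begin{proof}
Write $X=\{u_{1},\dots,u_{J}\}$, and let $\mu$ be the maximum of all $|u_{j}|$ and all $d(\bar{s},X)$ with $s\in E$. Let $C_{1}$ be a constant that is sufficiently large in terms of the $O(1)$-terms below; these do not depend on it. Choose a finite set $B\subseteq Q^{-}$ that contains the support of every $m\in\mathcal{C}$ with $m=m^{-}$ and $|m|\leq2\mu+C_{1}$. Put $K:=3\mu+C_{1}$. The sequence $(|b^{h}|)_{h}$ has bounded increments and tends to infinity, so there are $h_{j}\geq1$ with
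\begin{equation}\label{Tuning}
|u_{j}|+4|b^{h_{j}}|=K+O(1).
\end{equation}
These data form a menu. Let $n$ be a large index at which it occurs, and put
\[
k:=k_{n},\qquad y:=a^{k},\qquad z:=(\delta_{y},\omega_{n},e),\qquad\kappa:=2|y|+K.
\]
We write $\equiv$ for congruence modulo $Z_{<n}$, and $O_{\ast}(1)$ for quantities with a bound that may depend on $E$ and the menu but not on $n$. If $\hgt\geq-k$ on the support of $m\in\mathcal{C}$, then \eqref{Medium} gives
\begin{equation}\label{Reading}
\beta(m,\delta_{y})\equiv(m|_{B},0)+\sum_{j}m(p_{j})(u_{j},1).
\end{equation}
Fix $s\in E$.

\smallskip\noindent\emph{Upper bound.} Choose $j$ with $d(\bar{s},u_{j})=d(\bar{s},X)$. Choose $g_{1},g_{3}\in W$ such that $sg_{1}$ and $g_{3}$ both lie above $u_{j}$, with $|g_{1}|=d(\bar{s},X)$ and $|g_{3}|=|u_{j}|$. These choices do not depend on $n$. For large $n$, the central coordinates of $sg_{1}$ and $g_{3}$, as well as $\beta(u_{j},u_{j})$, therefore lie in $Z_{<n}$.

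Take shortest elements of $\Lambda$ above $p_{j}$ and above $p_{j}^{-1}y$, and concatenate rough geodesics to them. This gives a path in $\Lambda$ that starts at the neutral element and ends at position $y$. By \eqref{Detour}, its total length is $|y|+2|b^{h_{j}}|+O(1)$, and its positions stay within $O(1)$ of $[e,p_{j}]\cup[p_{j},y]$. In $Q^{-}$ it therefore only switches lamps within $O(1)$ of $e$. It switches no $p_{j'}$ with $j'\neq j$, because $4|b^{h_{j'}}|\geq C_{1}-O(1)$. After switching $O(1)$ further lamps near $e$, and possibly the lamp $p_{j}$, we obtain $(m,y)\in\Lambda$ with
\[
m|_{B}=0,\qquad m(p_{j})=1,\qquad m(p_{j'})=0\ \ (j'\neq j),\qquad|(m,y)|\leq|y|+2|b^{h_{j}}|+O(1).
\]
The heights of the lit lamps of $m$ lie between $-O(1)$ and $k+O(1)$.

Let $g_{2}\in W$ be a shortest lift of $(m,y)$. Then
\[
g_{2}\sigma g_{2}^{-1}=(\delta_{y},\ \beta(m,\delta_{y})+\beta(\delta_{y},m),\ e).
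\]
By \eqref{Reading} and \eqref{Short}, the central coordinate is $\equiv(u_{j},1)$. By \eqref{Product}, the element $sg_{1}g_{2}\sigma g_{2}^{-1}g_{3}$ lies above $\delta_{y}$, and its central coordinate is
\[
\equiv(u_{j},1)+\beta(u_{j},\delta_{y})+\beta(u_{j}+\delta_{y},u_{j})\equiv(u_{j},1)+(u_{j},0)=\omega_{n}.
\]
So this element differs from $z$ by some $\zeta_{i}\in Z_{<n}$.

The point $a^{J+i}$ separates $p_{j}$ from $y$, so we may also switch the lamp $a^{J+i}$ of $m$ at cost $O(1)$. This changes $\beta(m,\delta_{y})$ by exactly $r_{n}(a^{J+i})=\zeta_{i}$ and leaves $\beta(\delta_{y},m)$ unchanged. With $g_{2}$ a shortest lift of the modified element, we get $z=sg_{1}g_{2}\sigma g_{2}^{-1}g_{3}$. By \eqref{Tuning},
\begin{equation}\label{Upper}
d(s,z)\leq d(\bar{s},X)+2|y|+4|b^{h_{j}}|+|u_{j}|+O(1)=\kappa+d(\bar{s},X)+O(1).
\end{equation}

\smallskip\noindent\emph{The configuration at the turning point.} Let $s_{0},\dots,s_{l}$ be a rough geodesic in $W$ from $s$ to $z$, and write $\bar{s}_{i}=(m_{i},q_{i})$. The lamp $y$ has to be switched, so $d(q_{\theta},y)=O(1)$ for some index $\theta$. We claim that
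\begin{equation}\label{Record}
\beta(m_{\theta},\delta_{y})\equiv\omega_{n}.
\end{equation}

Both $\theta$ and $l-\theta$ are at least $|y|-O_{\ast}(1)$, and $l\leq2|y|+O_{\ast}(1)$ by \eqref{Upper}. So both equal $|y|+O_{\ast}(1)$. For $i\leq\theta$ we have $|q_{i}|\leq i+O_{\ast}(1)$ and $d(q_{i},y)\leq\theta-i+O(1)$, while the sum of the two left-hand sides is at least $|y|$. The same reasoning applies to $i\geq\theta$. Hence for all $i$,
\begin{equation}\label{Tight}
|q_{i}|+d(q_{i},y)=|y|+O_{\ast}(1),\qquad d(q_{i},y)=|i-\theta|+O_{\ast}(1).
\end{equation}
By \eqref{Detour}, every lamp that is lit in some $m_{i}$ lies within $O_{\ast}(1)$ of $[e,y]$.

Let $p,q$ be two such lamps, or $q=y$. For large $n$ we have $\hgt(p^{-1}q)\leq2k$. By \eqref{Medium}, $\beta(\delta_{p},\delta_{q})\equiv0$ unless $yq^{-1}p\in B\cup\{p_{1},\dots,p_{J}\}$. The latter implies $\hgt(q)-\hgt(p)\geq k-O_{\ast}(1)$. It thus forces $p$ to be within $O_{\ast}(1)$ of $e$ and $q$ to be within $O_{\ast}(1)$ of $y$. Call such lamps \emph{low} and \emph{high}, respectively. By \eqref{Tight}, high lamps are only switched in a time window $|i-\theta|\leq O_{\ast}(1)$. For large $n$, no low lamp is switched in this window, and $m_{0}$ has no lit high lamp.

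For large $n$, the central coordinates of $s$ and of the finitely many possible steps lie in $Z_{<n}$. Therefore \eqref{Product} gives
\begin{align*}
\omega_{n}&\equiv\sum_{i}\beta(m_{i-1},m_{i}-m_{i-1})\equiv\sum_{i}\beta(m_{\theta},m_{i}-m_{i-1})\\
&=\beta(m_{\theta},\delta_{y}-m_{0})\equiv\beta(m_{\theta},\delta_{y}).
\end{align*}
This proves \eqref{Record}.

\smallskip\noindent\emph{Lower bound.} Now write $m:=m_{\theta}$. By \eqref{Reading} and \eqref{Record}, an odd number of the lamps $p_{j}$ are lit in $m$. If $p_{j}$ is the only one, then $m|_{B}=u_{j}$. Apply Lemma \ref{Cut} to the pairs $(\bar{s},\bar{s}_{\theta})$ and $(\bar{s}_{\theta},\bar{z})$. With $t:=(m^{+},q_{\theta})$ we obtain
\[
d(s,z)\geq d(\bar{s},m^{-})+|m^{-}|+|t|+d(t,\bar{z})-O(1).
\]
A rough geodesic between $t$ and either the neutral element or $\bar{z}$ joins the positions $q_{\theta}$ and $e$. On its way it comes within $O(1)$ of every $p_{j}$ that is lit in $m$.

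Suppose that two different lamps $p_{j},p_{j'}$ are lit. By \eqref{Separation}, each of $|t|$ and $d(t,\bar{z})$ is then at least $|y|+2|b^{h_{j}}|+2|b^{h_{j'}}|-O(1)$. With \eqref{Tuning} this gives
\[
d(s,z)\geq\kappa+K-2\mu-O(1)=\kappa+\mu+C_{1}-O(1),
\]
which contradicts \eqref{Upper} by the choice of $C_{1}$.

So exactly one $p_{j}$ is lit. Each of $|t|$ and $d(t,\bar{z})$ is at least $|y|+2|b^{h_{j}}|-O(1)$, and hence
\begin{equation}\label{Lower}
d(s,z)\geq\kappa+d(\bar{s},m^{-})+|m^{-}|-|u_{j}|-O(1).
\end{equation}
Comparison with \eqref{Upper} shows that $|m^{-}|\leq2\mu+O(1)\leq2\mu+C_{1}$. Thus $m^{-}$ is supported in $B$, so $m^{-}=u_{j}$. Now \eqref{Lower} gives $d(s,z)\geq\kappa+d(\bar{s},X)-O(1)$. As $E$ is finite, one $n$ works for all $s\in E$.
\end{proof}

We apply the proposition to parity checks. For a finite set $P\subseteq Q$ and an element $s$ of $W$ or $\Lambda$ with configuration $m$, put
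\[
\chi_{P}(s):=(-1)^{\sum_{p\in P}m(p)}.
\]
Call $o\in Q$ \emph{remote} from a finite set $E\subseteq W$ and from $P$ if $oQ^{+}$ contains no point of $P$, and no position or lit lamp of an element of $E$. The sets $b^{j}Q^{+}$, $j\in\Z$, are disjoint, so all but finitely many $b^{j}$ are remote.

\begin{lemma}\label{Parity}
There is a constant $C$, depending only on $W$ and $\ell$, with the following property. Let $E\subseteq W$ and $\emptyset\neq P\subseteq Q$ be finite, let $o$ be remote from them, and put
\[
\Delta(s):=\min_{p\in P}\big(d(\pos(s),p)+d(p,o)-d(\pos(s),o)\big).
\]
Then there is $f:E\to\mathbb{R}$ such that:
\begin{enumerate}
\item $\Vert[f,T]\Vert\leq C$ and $\Vert[d(\pos(\cdot),o),T]\Vert\leq C$ for every matrix $T$ over $E$ with $\Vert T\Vert\leq1$ and $L(T)\leq1$;
\item $|f(s)|\leq C$ if $\pos(s)\in P$;
\item $\chi_{P}(s)f(s)\geq\Delta(s)-C$ if $\Delta(s)>C$.
\end{enumerate}
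\end{lemma}

\begin{proof}
After a left translation we may assume that $o=e$. Let $Y$ be one of the sets $\mathcal{C}$ and $Y_{\pm}:=\{m\in\mathcal{C}\mid\chi_{P}(m)=\pm1\}$. For each $s\in E$ choose a point $m\in Y$ nearest to $\bar{s}$. Then $m^{-}\in Y$, and $d(\bar{s},m^{-})\leq d(\bar{s},Y)+O(1)$ by Lemma \ref{Cut}. Apply Proposition \ref{Prescribe} to the set $X$ of these $m^{-}$. It shows that on $E$, the function $s\mapsto d(\bar{s},Y)$ is within $O(1)$ of $d_{z}-\kappa$ for some $z$ and $\kappa$. Its commutator with $T$ thus has norm $O(1)$. Since $d(\bar{s},\mathcal{C})=|\pos(s)|$, statement (1) holds for
\[
f(s):=d(\bar{s},Y_{-})-d(\bar{s},Y_{+}).
\]

If $\pos(s)=p\in P$, then left multiplication by $\delta_{p}$ exchanges $Y_{+}$ and $Y_{-}$ and moves $\bar{s}$ by $|\bar{\sigma}|$. This gives (2).

For (3), suppose that $\chi_{P}(s)=1$; the other case is symmetric. A rough geodesic from $\bar{s}$ to $Y_{-}$ switches a lamp in $P$, so $d(\bar{s},Y_{-})\geq|\pos(s)|+\Delta(s)-O(1)$. The smaller of the two distances $d(\bar{s},Y_{\pm})$ equals $|\pos(s)|$. If $\Delta(s)>C$, this must be $d(\bar{s},Y_{+})$, and (3) follows.
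\end{proof}

\subsection{Localization of matrices}

We need two standard tools.

\begin{lemma}\label{Blocks}
Let $T$ be a matrix over a finite set $E$, let $f:E\to\mathbb{R}$, and let $R>0$.
\begin{enumerate}
\item If $f\leq t$ on $U\subseteq E$ and $f\geq t+R$ on $V\subseteq E$, then $1_{V}T1_{U}$ and $1_{U}T1_{V}$ have norm at most $\Vert[f,T]\Vert/R$.
\item There is $E'\subseteq E$ on which $f$ varies by at most $R$ and for which $\Vert T_{E'}\Vert\geq\Vert T\Vert-c_{0}\Vert[f,T]\Vert/R$. Here $c_{0}$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the entrywise identity
\[
1_{V}T1_{U}=\int_{0}^{\infty}e^{-\tau(f-t)}1_{V}[f,T]1_{U}e^{\tau(f-t)}\,d\tau,
\]
applied to $T$ and to $T^{\ast}$. For (2), fix a real smooth function $\phi$ supported in $[0,1]$ with $\int\phi^{2}=1$, and put $\phi_{\tau}:=\phi(f/R-\tau)$. By Plancherel's theorem,
\[
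T':=\int\phi_{\tau}T\phi_{\tau}\,d\tau=\int e^{i\tau f/R}Te^{-i\tau f/R}\,|\widehat{\phi}(\tau)|^{2}\,d\tau.
\]
The second expression gives $\Vert T-T'\Vert\leq c_{0}\Vert[f,T]\Vert/R$ with $c_{0}:=\int|\tau||\widehat{\phi}(\tau)|^{2}d\tau$. The first one and the Cauchy--Schwarz inequality give $\Vert T'\Vert\leq\max_{\tau}\Vert T_{\{\phi_{\tau}\neq0\}}\Vert$.
\end{proof}

The second tool is the metric sparsification property of \cite{CTWY08}, which follows from property A by \cite{BNSWW13}. We include a short argument.

\begin{lemma}\label{Sparse}
Assume that $Q$ is exact, and let $R,\varepsilon>0$. There is $\rho>0$ such that for every finitely supported probability measure $\nu$ on $Q$ there are finitely many sets $\Omega_{v}\subseteq Q$ of diameter at most $\rho$, at mutual distances greater than $R$, with $\nu(\bigcup_{v}\Omega_{v})\geq1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $n_{R}$ be the size of an $R$-ball. Choose probability measures $\mu_{q}$, supported within distance $\rho/2$ of $q$, with $\Vert\mu_{q}-\mu_{q'}\Vert_{1}\leq\varepsilon/n_{R}$ for $d(q,q')\leq R$. Let $V$ be a finite set that contains the support of $\mu_{q}$ for all $q$ within distance $R$ of the support of $\nu$.

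Sample independent uniform points $(v_{i},t_{i})\in V\times[0,1]$, $i\geq1$. Put $\psi(q):=v_{i}$ for the first $i$ with $t_{i}<\mu_{q}(v_{i})$. If the first point below $\max\{\mu_{q},\mu_{q'}\}$ is also below $\min\{\mu_{q},\mu_{q'}\}$, then $\psi(q)=\psi(q')$. So $\psi(q)\neq\psi(q')$ has probability at most $\Vert\mu_{q}-\mu_{q'}\Vert_{1}$.

Let $\Omega_{v}$ be the set of $q$ in the support of $\nu$ such that $\psi=v$ on the $R$-ball around $q$. These sets have the required diameters and distances, and the expected measure of their union is at least $1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The second assertion follows from the first by Theorem \ref{Criterion}. Note that $Q$ is exact. Fix $0<\varepsilon<1$, and let $T$ be a matrix over a finite set $E\subseteq W$ with $\Vert T\Vert\leq1$ and $L(T)\leq1$. In each of four steps we replace $E$ by a subset and $T$ by its compression, lowering $\Vert T\Vert$ by at most $\varepsilon$. All constants will be independent of $T$ and $E$. Let $C$ be the constant of Lemma \ref{Parity}.

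\smallskip\noindent\emph{Step 1: one annulus.} Choose $o\in Q$ remote from $E$. By Lemma \ref{Parity}(1) and Lemma \ref{Blocks}(2), we may shrink $E$ so that $d(\pos(\cdot),o)$ varies by at most $R_{1}:=c_{0}C/\varepsilon$ on $E$.

\smallskip\noindent\emph{Step 2: the position.} Put $R_{2}:=R_{1}+2C+16C/\varepsilon$. Let $U,V\subseteq E$ be non-empty sets with $d(\pos(U),\pos(V))>R_{2}$. Apply Lemma \ref{Parity} with $P:=\pos(U)$ and the same $o$. By Step 1, $\Delta\geq R_{2}-R_{1}$ on $V$. Hence $|f|\leq C$ on $U$ and $|f|\geq C+16C/\varepsilon$ on $V$. Splitting $V$ according to the sign of $f$ and using Lemma \ref{Blocks}(1), we get
\begin{equation}\label{Quasilocal}
\Vert1_{V}T1_{U}\Vert\leq\varepsilon/8.
\end{equation}

Choose unit vectors with $\langle T\xi,\eta\rangle=\Vert T\Vert$, and let $\nu$ be the image of the measure $\frac12(|\xi|^{2}+|\eta|^{2})$ under $\pos$. Lemma \ref{Sparse}, with the parameters $R_{2}$ and $\varepsilon^{2}/32$, gives $\rho$ and sets $\Omega_{v}$. Put $E_{v}:=E\cap\pos^{-1}(\Omega_{v})$ and $E':=\bigcup_{v}E_{v}$. The parts of $\xi$ and $\eta$ outside $E'$ have norm at most $\varepsilon/4$, so $\Vert T_{E'}\Vert\geq\Vert T\Vert-\varepsilon/2$.

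Assign each $E_{v}$ to $U$ or to $V$ by an independent fair coin toss. Then $T_{E'}-\sum_{v}T_{E_{v}}$ is the expectation of $4\cdot1_{V}T1_{U}$, and by \eqref{Quasilocal} it has norm at most $\varepsilon/2$. We may thus replace $E$ by a single $E_{v}$. After a left translation, $|\pos(s)|\leq\rho$ for all $s\in E$.

\smallskip\noindent\emph{Step 3: the lamps.} Let $R_{3}$ be large. Let $P^{+}$ be the finite set of all $p$ with $|p|\geq R_{3}$ that are lit in some element of $E$ and whose normal form does not begin with a positive power of $b$. Take $o=b^{j}$ with $j>0$, remote from $E$. Then $e$ separates each $p\in P^{+}$ from $o$. By \eqref{Separation}, for every non-empty $P\subseteq P^{+}$ the function $\Delta$ of Lemma \ref{Parity} satisfies $\Delta\geq2R_{3}-2\rho-O(1)$ on $E$. So if $R_{3}$ is large in terms of $\rho$, then $\chi_{P}f\geq R_{3}$ on $E$. Lemma \ref{Blocks}(1), applied to the two level sets of $\chi_{P}$, gives
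\[
\Vert T-\chi_{P}T\chi_{P}\Vert\leq C/R_{3}.
\]
We also require $C/R_{3}\leq\varepsilon/2$. The average of $\chi_{P}T\chi_{P}$ over all $P\subseteq P^{+}$ is the block diagonal part of $T$ for the partition of $E$ by the configuration on $P^{+}$. Pass to a block of maximal norm, and repeat the argument with $b^{-1}$ in place of $b$.

Now all elements of $E$ agree at every lamp $p$ with $|p|\geq R_{3}$. After a left translation by an element of $N$, the image of $E$ in $\Lambda$ lies in the finite set
\[
F:=\{(m,q)\mid|q|\leq\rho,\ m(p)=0\text{ for }|p|\geq R_{3}\}.
\]

\smallskip\noindent\emph{Step 4: the center.} There is $c_{1}>0$ such that for all large $n$,
\[
|\zeta|\geq c_{1}k_{n}\qquad\text{for }\zeta\in Z\setminus Z_{<n}.
\]
Indeed, along a rough geodesic of $l$ steps starting at $e$, the heights of all lit lamps are bounded in absolute value by $O(1)\cdot l$. Suppose that this bound is less than $k_{n}/4$, and that $n$ is so large that the central coordinates of all possible steps lie in $Z_{<n}$. Then \eqref{Short} and \eqref{Product} show that the central coordinate never leaves $Z_{<n}$.

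Let $\zeta(s)$ be the central coordinate of $s\in E$. Then
\[
d(s,t)\geq|\zeta(s)-\zeta(t)|-2\max_{(m,q)\in F}|(m,0,q)|.
\]
By \eqref{Column}, for all $n$ beyond a threshold independent of $T$, we have $|T(s,t)|\leq2/(c_{1}k_{n})$ whenever $\zeta(s)-\zeta(t)\notin Z_{<n}$.

Let $T^{(n)}$ be obtained from $T$ by keeping the entries with $\zeta(s)-\zeta(t)\in Z_{\leq n}$. Each row and each column of $T^{(n)}-T^{(n-1)}$ has at most $\#F\cdot\#Z_{\leq n}$ non-zero entries. By \eqref{Scales}, for such $n$,
\[
\Vert T^{(n)}-T^{(n-1)}\Vert\leq\frac{2\,\#F\cdot\#Z_{\leq n}}{c_{1}k_{n}}\leq\frac{2\,\#F}{c_{1}}\,2^{-n}.
\]
As $T^{(n)}=T$ eventually, there is $n_{1}$, independent of $T$, with $\Vert T-T^{(n_{1})}\Vert\leq\varepsilon$. The matrix $T^{(n_{1})}$ is block diagonal, with blocks of size at most $n_{2}:=\#F\cdot\#Z_{\leq n_{1}}$. We pass to a block of maximal norm.

\smallskip
Altogether, the original matrix satisfies $\Vert T\Vert\leq4\varepsilon+n_{2}\Vert T\Vert_{\max}$, where $n_{2}$ depends only on $W$, $\ell$, and $\varepsilon$. This rules out sequences as in \eqref{Ghost}, so $(W,\ell)$ is localizing.
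\end{proof}

\section{Examples}\label{Examples}

\subsection{Non-amenable groups}

\begin{example}
For trivial $H$, the group $W$ is a central extension of $\Z_{2}\wr F_{2}$. By Theorem \ref{Main} with $A=\C$, every word length function on $W$ makes $C_{r}^{\ast}(W)$ a compact quantum metric space. By \cite{Klisse26}, no word length function on $\Z_{2}\wr F_{2}$ does so. Taking the exact group $H=\Z_{2}\wr F_{2}$ instead, we see that the metric property of word length functions does not pass to retracts.
\end{example}

\begin{example}
Let a finitely generated exact group $H$ act by isometries on a closed connected spin manifold $\Sigma$. Choose two further isometries as the images of $a$ and $b$. The resulting action of $W$ preserves the Lipschitz constants of functions, so it is metrically equicontinuous for the canonical spectral triple of $\Sigma$. Every finite generating set of $W$ therefore gives a spectral metric space on $C(\Sigma)\rtimes_{r}W$. The same applies to actions of $W$ that preserve an AF-filtration, with the spectral triples considered in \cite{HSWZ13} and \cite{Klisse23}.
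\end{example}

\subsection{Length functions that are not localizing}

Let $T_{E}^{0}$ be the rank one projection onto the constant functions on a finite set $E$. Its entries equal $1/\#E$, and for every function $f$ and every $t\in\mathbb{R}$,
\[
\Vert[f,T_{E}^{0}]\Vert^{2}\leq\frac{4}{\#E}\sum_{s\in E}|f(s)-t|^{2}.
\]
So $(G,\ell)$ is not localizing if the functions $d_{z}$ have uniformly bounded variance on arbitrarily large finite sets.

\begin{example}
The proof of \cite[Theorem A]{AK26} shows that this happens on the spheres of $F_{2}$ with its standard word length. By Theorem \ref{Criterion}, the result of \cite{OR05} on hyperbolic groups does not extend to crossed products with arbitrary coefficients. In particular, the conclusion of Theorem \ref{Main} does not hold for all finitely generated exact groups.
\end{example}

\begin{example}
Some assumption on $\ell$ beyond properness is needed in Theorem \ref{Main}. Let $d$ be a word metric on any infinite finitely generated group, and consider the proper length function $\log(1+d(e,\cdot))$. Let $E$ be a $d$-geodesic with $n$ points, and let $s_{0}\in E$ be nearest to a given $z$, at distance $r$. If $s\in E$ and $j=d(s,s_{0})$, then $\frac13(r+j)\leq d(z,s)\leq r+j$. Hence
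\[
0\leq\log(1+r+n)-\log(1+d(z,s))\leq\log\frac{3(1+n)}{1+j}.
\]
Each value of $j$ occurs at most twice, so the mean square of the right-hand side over $E$ is bounded independently of $n$ and $z$. This length function is therefore not localizing.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKK25} A. Austad, J. Kaad, D. Kyed, \emph{Quantum metrics on crossed products with groups of polynomial growth}, Trans. Amer. Math. Soc. 378 (2025), 1939--1973.

\bibitem{AK26} A. Austad, D. Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178 (2026).

\bibitem{BZ21} J. Brieussel, T. Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. (2) 193 (2021), 1--105.

\bibitem{BNSWW13} J. Brodzki, G. A. Niblo, J. \v{S}pakula, R. Willett, N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013), 583--603.

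\bibitem{BO08} N. P. Brown, N. Ozawa, \emph{C$^{\ast}$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CTWY08} X. Chen, R. Tessera, X. Wang, G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. 218 (2008), 1496--1511.

\bibitem{CR17} M. Christ, M. A. Rieffel, \emph{Nilpotent group C$^{\ast}$-algebras as compact quantum metric spaces}, Canad. Math. Bull. 60 (2017), 77--94.

\bibitem{Connes89} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem{Guentner02} E. Guentner, \emph{Exactness of the one relator groups}, Proc. Amer. Math. Soc. 130 (2002), 1087--1093.

\bibitem{Hall54} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{HSWZ13} A. Hawkins, A. Skalski, S. White, J. Zacharias, \emph{On spectral triples on crossed products arising from equicontinuous actions}, Math. Scand. 113 (2013), 262--291.

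\bibitem{HNN49} G. Higman, B. H. Neumann, H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{Kaad24} J. Kaad, \emph{External products of spectral metric spaces}, arXiv:2304.03979.

\bibitem{Klisse23} M. Klisse, \emph{Crossed products as compact quantum metric spaces}, Canad. J. Math. 78 (2026), 245--275; arXiv:2303.17903.

\bibitem{Klisse26} M. Klisse, \emph{Word-length spectral triples of $(\Z/2\Z)\wr\mathbb{F}_{d}$ are not metric}, arXiv:2608.12080 (2026).

\bibitem{Ozawa00} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 691--695.

\bibitem{OR05} N. Ozawa, M. A. Rieffel, \emph{Hyperbolic group C$^{\ast}$-algebras and free-product C$^{\ast}$-algebras as compact quantum metric spaces}, Canad. J. Math. 57 (2005), 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998), 215--229.

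\bibitem{Rieffel02} M. A. Rieffel, \emph{Group C$^{\ast}$-algebras as compact quantum metric spaces}, Doc. Math. 7 (2002), 605--651.

\bibitem{RW14} J. Roe, R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. 266 (2014), 1674--1684.

\bibitem{ST19} J. \v{S}pakula, A. Tikuisis, \emph{Relative commutant pictures of Roe algebras}, Comm. Math. Phys. 365 (2019), 1019--1048.

\bibitem{SZ20} J. \v{S}pakula, J. Zhang, \emph{Quasi-locality and property A}, J. Funct. Anal. 278 (2020), 108299.

\end{thebibliography}

\end{document}
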